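\documentclass{amsart}
\usepackage{amssymb}

\title{Virtual poly-freeness of Artin groups of FC type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z} \def\C{\mathbb C} \def\OO{\mathcal O} \def\PP{\mathcal P}
\def\Ker{{\rm Ker}}
\def\tA{\mathsf A} \def\tB{\mathsf B} \def\tD{\mathsf D} \def\tE{\mathsf E}
\def\tF{\mathsf F} \def\tH{\mathsf H} \def\tI{\mathsf I}

\begin{document}

\begin{abstract}
We prove that an Artin group of FC type is virtually poly-free if and only if its standard parabolic subgroups of spherical type are. In particular, it is virtually poly-free whenever it has no standard parabolic subgroup of type $\tE_6$ or $\tH_4$.
\end{abstract}

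\maketitle

\section{Introduction}

Most properties of Artin groups have been established one family at a time, and poly-freeness is a typical example.
A group $G$ is \emph{poly-free} if it has a finite subnormal series whose factors are free groups, of arbitrary rank.
It is \emph{normally poly-free} if the terms of the series can be chosen normal in $G$.
Bestvina \cite[Question 2 and the discussion following it]{Bes} asked whether Artin groups are virtually poly-free.

The purpose of this paper is to reduce this question, for the whole family of Artin groups of FC type, to the groups of spherical type.
We prove the following (see Theorem \ref{thm:main}).
\begin{quote}
\emph{An Artin group of FC type is virtually poly-free (resp.\ virtually normally poly-free) if and only if all its standard parabolic subgroups of spherical type are.}
\end{quote}
The analogous statement for pure Artin groups holds with no passage to a finite index subgroup.

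Right-angled Artin groups are poly-free by Duchamp--Krob \cite{DK}, Howie \cite{How} and Hermiller--\v{S}uni\'c \cite{HS}.
Blasco-Garc\'ia, Mart\'inez-P\'erez and Paris \cite{BMP} extended this to the even Artin groups of FC type, and Blasco-Garc\'ia \cite{Bla} treated the large even ones.
The result closest to ours is due to Wu \cite{Wu}, who showed that an even Artin group is (normally) poly-free as soon as its free of infinity standard parabolic subgroups are.
When odd labels are allowed, positive answers have been given for several spherical types, through the fibrations of Brieskorn \cite{Bri}, for subgraphs of certain joins of trees and even graphs \cite{Wu}, and for most groups with three generators (Wu--Ye \cite{WY}, see also Jankiewicz--Schreve \cite{JS}).
We make no assumption on the parity of the labels.
The price is the word ``virtually'', which cannot be omitted in this generality.

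The last step of our proof is the Bass--Serre argument of \cite{Wu}.
It requires a map to a poly-free group that is injective on the edge groups of an amalgam.
Such maps are supplied in \cite{Wu} by the retractions of an even Artin group onto its standard parabolic subgroups, but these retractions do not exist in general.
Our main task is to construct a substitute (Proposition \ref{prop:key}).
It is defined on a finite index subgroup, and it takes values in a new Artin group of FC type whose free of infinity subsets are no larger than those of the given parabolic subgroup.
The construction combines two known tools.
One is the canonical retraction of Haglund--Wise \cite{HW1}, which we use in the ``walker and imitator'' form of Shepherd \cite{She}.
The other is the passage from an Artin group to the Artin group of a reflection subgroup, studied by Gobet--Henderson--Marin \cite{GHM} (see Blufstein--Paris \cite{BP} for parabolic subgroups).
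We prove what we need of both.

In Section \ref{sec:appl} we deduce that an Artin group of FC type with no standard parabolic subgroup of type $\tE_6$ or $\tH_4$ is virtually normally poly-free.
We also deduce that all Artin groups of FC type are virtually poly-free if and only if the Artin group of type $\tE_8$ is.
We do not decide whether this last group is virtually poly-free.

\section{Preliminaries}\label{sec:prelim}

\subsection{Artin groups}

Let $(m_{s,t})$ be a Coxeter matrix over a finite set $S$.
As in \cite{BMP}, we encode it by the graph $\Gamma$ with vertex set $S$ in which two distinct vertices $s,t$ are joined by an edge labelled $m_{s,t}$ when $m_{s,t}\neq\infty$.
Write $\Pi(s,t:m)$ for the alternating word $sts\cdots$ of length $m$.
The \emph{Artin group} $A=A_\Gamma$ is generated by $S$, with one relation $\Pi(s,t:m_{s,t})=\Pi(t,s:m_{s,t})$ for each edge.
Adding the relations $s^2=1$ gives the \emph{Coxeter group} $W=W_\Gamma$.
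We denote the quotient map by $a\mapsto\bar a$.
Its kernel is the \emph{pure Artin group} $P=P_\Gamma$.

A subset $T\subset S$ spans a full subgraph $\Gamma_T$ and generates the \emph{standard parabolic subgroups} $A_T\le A$ and $W_T\le W$.
These are the Artin group and the Coxeter group of $\Gamma_T$ \cite{Lek,Bou}, and $P\cap A_T$ is the pure Artin group of $\Gamma_T$.
We call $T$ a \emph{clique} if it is free of infinity, that is, if $\Gamma_T$ is complete.
We say that $A_T$ is of \emph{spherical type} if $W_T$ is finite.
The graph $\Gamma$ and the group $A$ are of \emph{FC type} \cite{CD} if $W_T$ is finite for every clique $T$.
We denote by $d(\Gamma)$ the largest cardinality of a clique.

Let $s\in S$, and let $Z$ be the set of neighbours of $s$ in $\Gamma$.
Set $S_1=S\setminus\{s\}$ and $S_2=Z\cup\{s\}$.
The presentations show that
\begin{equation}\label{eq:amalgam}
A=A_{S_1}*_{A_Z}A_{S_2}\,,\qquad W=W_{S_1}*_{W_Z}W_{S_2}\,.
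\end{equation}
Adding $s$ to a clique of $Z$ produces a clique, so $d(\Gamma_Z)<d(\Gamma)$.
If $\Gamma$ is not complete, we can choose $s$ so that both $S_1$ and $S_2$ are proper subsets of $S$.

A \emph{reflection} of $W$ is a conjugate of an element of $S$.
We denote the set of reflections by $R$.
The set of reflections of $W_T$ is $R_T=R\cap W_T$.

\begin{lem}\label{lem:helly}
Suppose that $\Gamma$ is of FC type.
If the pairwise products of $r_1,\dots,r_k\in R$ have finite order, then $r_1,\dots,r_k$ lie in a single conjugate of $W_T$ for some clique $T$.
\end{lem}

\begin{proof}
We use induction on $|S|$.
There is nothing to prove if $\Gamma$ is complete.
Otherwise, take a splitting \eqref{eq:amalgam} with $S_1,S_2\neq S$.
Each $r_i$ and each $r_ir_j$ fixes a vertex of the Bass--Serre tree, hence the $r_i$ have a common fixed vertex \cite[I.6.5]{Ser}.
So they lie in a conjugate of $W_{S_1}$ or of $W_{S_2}$, and the inductive hypothesis applies.
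\end{proof}

\subsection{Poly-free groups}

The \emph{length} of a (normally) poly-free group is the least number of factors in a series as in the definition.
Both classes of groups are closed under taking subgroups and finite direct products, and poly-free groups are closed under extensions.
The next lemma is a variant of \cite[Lemma 2.6]{Wu}.

\begin{lem}\label{lem:tree}
Let $G$ act without inversions on a tree, and let $K$ be a normal subgroup of $G$ that meets every edge stabilizer trivially.
Suppose that $G/K$ is poly-free (resp.\ normally poly-free), and that the vertex stabilizers $G_v$ are poly-free (resp.\ normally poly-free) of length at most $\ell$.
Then $G$ is poly-free (resp.\ normally poly-free).
\end{lem}

\begin{proof}
By Bass--Serre theory, $K$ is the free product of a free group $F$ and of the groups $K_v=K\cap G_v$, where $v$ runs over representatives of the $K$-orbits of vertices.
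A free product of poly-free groups of bounded length is poly-free \cite[Lemma 2.5]{Wu}.
This proves the first assertion.

For the second one, choose normal series $G_v=G_{v,0}\ge\cdots\ge G_{v,\ell}=1$ with free factors.
Since $G_{v,i}$ is normal in $G_v$, we can do this in such a way that $G_{gv,i}=gG_{v,i}g^{-1}$ for all $g\in G$.
Set $K_{v,i}=K\cap G_{v,i}$, and let $K_i$ be the subgroup generated by the $K_{v,i}$ for all vertices $v$.
Then $K_i$ is normal in $G$, and $K/K_i$ is the free product of $F$ and of the groups $K_v/K_{v,i}$.
In particular $K/K_0=F$, and $K_\ell=1$.
By the Kurosh theorem, the kernel of $K/K_{i+1}\to K/K_i$ is a free product of a free group and of conjugates of the free groups $K_{v,i}/K_{v,i+1}$.
So $K_i/K_{i+1}$ is free.
\end{proof}

\subsection{Walls}\label{sub:walls}

In this subsection $\Gamma$ is of FC type.
Niblo--Reeves \cite{NR} construct a locally finite, finite dimensional CAT(0) cube complex $C$ with a proper action of $W$ and the following properties.
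The Cayley graph of $(W,S)$ is equivariantly embedded in the $1$-skeleton of $C$.
The hyperplanes of $C$ correspond bijectively to the reflections, the edge $\{w,ws\}$ being dual to the hyperplane of $wsw^{-1}$.
Two distinct hyperplanes cross if and only if the product of their reflections has finite order.
We identify hyperplanes with reflections and call them \emph{walls}.
The action of $W$ on walls is $g\cdot r=grg^{-1}$.
Crossing walls are always understood to be distinct.
Two walls, possibly equal, are \emph{in contact} if they are dual to edges with a common vertex.
Crossing walls are in contact.

For a convex subcomplex $Y\subset C$, let $R(Y)$ be the set of walls dual to an edge of $Y$.
We use freely the following standard facts about CAT(0) cube complexes (see for instance \cite{HW1}).
Finite families of pairwise intersecting convex subcomplexes have a common point.
Carriers of walls are convex, and so is the union of the cubes that meet a given convex subcomplex.
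Two edges of $Y$ that share a vertex and are dual to crossing walls span a square of $Y$.
Finally, the maximal cubes of $Y$ correspond bijectively to the maximal subsets of $R(Y)$ consisting of pairwise crossing walls.

\begin{lem}\label{lem:cocompact}
Let $Z\subset S$, and let $C_Z$ be the convex hull of $W_Z$ in $C$.
Then $R(C_Z)=R_Z$, and $W_Z$ acts cocompactly on $C_Z$.
In particular, $W$ acts cocompactly on $C=C_S$.
\end{lem}

\begin{proof}
The walls in $R(C_Z)$ are those separating two elements of $W_Z$, and these form the set $R_Z$.
By Lemma \ref{lem:helly} applied to $\Gamma_Z$, a maximal set of pairwise crossing walls of $R_Z$ is a $W_Z$-translate of $R_T$ for some clique $T\subset Z$.
So $C_Z$ has finitely many orbits of maximal cubes.
\end{proof}

Consider the geometric representation of $W$ \cite{Bou}.
We normalize the invariant form by $\langle\alpha_s,\alpha_t\rangle=-2\cos(\pi/m_{s,t})$, where the $\alpha_s$ are the simple roots.
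Each wall $r$ has two roots $\pm\beta_r$, with $\beta_r$ positive.
Two walls $r,r'$ cross if and only if $|\langle\beta_r,\beta_{r'}\rangle|<2$.
The next lemma is a form of virtual specialness (compare Haglund--Wise \cite{HW2}).

\begin{lem}\label{lem:special}
There is a finite index normal subgroup $W_0$ of $W$ that acts freely on the vertices of $C$ and has the following properties.
\begin{itemize}
\item[(1)]
Two walls that are in contact and lie in the same $W_0$-orbit are equal.
\item[(2)]
Let $r,r'$ be walls with roots $\beta,\beta'$, and let $g,g'\in W_0$.
Suppose that $r,r'$ are in contact and that $g\cdot r,g'\cdot r'$ are in contact.
Then $\langle g\beta,g'\beta'\rangle=\langle\beta,\beta'\rangle$.
In particular, $r,r'$ cross if and only if $g\cdot r,g'\cdot r'$ cross.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem:cocompact}, there are finitely many $W$-orbits of pairs of walls in contact.
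Let $\OO$ be the ring generated by the algebraic integers $2\cos(\pi/m_{s,t})$.
It is a free abelian group of finite rank, and $L=\bigoplus_s\OO\alpha_s$ is $W$-invariant and contains the roots.
The numbers $\pm\langle\beta_r,\beta_{r'}\rangle$, for $r,r'$ in contact, form a finite subset of $\OO$.
Choose an integer $n\geq 1$ such that this subset injects into $\OO/n\OO$.
Then (2) holds for any subgroup acting trivially on the finite set $L/nL$.

Since $W$ is finitely generated and linear, it is residually finite and virtually torsion-free.
So we can choose a torsion-free finite index normal subgroup $W_0$ that acts trivially on $L/nL$ and contains no product $rr'$ of two distinct walls in contact.
It acts freely because the action of $W$ is proper.
If $r'=g\cdot r$ with $g\in W_0$, then $rr'\in W_0$, and (1) follows.
\end{proof}

We fix $W_0$ and call its orbits of walls \emph{colours}.
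There are finitely many colours.
The colour of an edge of $C$ is that of its dual wall.
By (1), distinct edges at a vertex have distinct colours, and so do crossing walls.

\subsection{Reflection subgroups}\label{sub:reflection}

Let $U$ be a subgroup of $W$ generated by a set $R'$ of reflections, and set $R_U=R\cap U$.
Let $\Omega$ be the set of $w\in W$ that are separated from $1$ by no wall of $R_U$.
Let $\Sigma$ be the set of walls of $R_U$ of the form $\omega s\omega^{-1}$, with $\omega\in\Omega$ and $s\in S$.
Thus, for $\omega\in\Omega$ and $s\in S$, either $\omega s\omega^{-1}\in\Sigma$, or $\omega s\omega^{-1}\notin U$ and $\omega s\in\Omega$.
The following is due to Deodhar \cite{Deo} and Dyer \cite{Dye}.

\begin{prop}\label{prop:dyer}
\begin{itemize}
\item[(1)]
The pair $(U,\Sigma)$ is a Coxeter system, possibly of infinite rank.
If $r,r'\in\Sigma$ and $rr'$ has finite order $m$, then $\langle\beta_r,\beta_{r'}\rangle=-2\cos(\pi/m)$.
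\item[(2)]
Every element of $R_U$ is conjugate in $U$ to an element of $R'$.
\item[(3)]
Every $w\in W$ has a unique expression $w=u\omega$ with $u\in U$ and $\omega\in\Omega$.
Two elements lie in the same set $u\Omega$ if and only if no wall of $R_U$ separates them.
\end{itemize}
\end{prop}

Set $N_\Omega=\{g\in W\mid g\Omega=\Omega\}$.
Since $1\in\Omega$, we have $N_\Omega\subset\Omega$.
An element $g\in N_\Omega$ permutes $\Sigma$, hence it normalizes $U$.
It sends the side of $r\in\Sigma$ containing $\Omega$ to the side of $g\cdot r$ containing $\Omega$, so $g\beta_r=\beta_{g\cdot r}$.
By (3), the normalizer of $U$ in $W$ is $U\rtimes N_\Omega$.

\section{Virtual poly-freeness of Artin groups of FC type}\label{sec:main}

Throughout this section $\Gamma$ is of FC type.
Our replacement for the retractions of the even case is the following.

\begin{prop}\label{prop:key}
Let $Z\subset S$.
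There exist a finite labelled graph $\Lambda$ of FC type containing $\Gamma_Z$ as a full subgraph, a finite index subgroup $A'$ of $A$ containing $A_Z$ and $P$, and a homomorphism $\theta:A'\to A_\Lambda$, with the following properties.
\begin{itemize}
\item[(1)]
The restriction of $\theta$ to $A_Z$ is the inclusion $A_Z\hookrightarrow A_\Lambda$, and $\theta(P)\subset P_\Lambda$.
\item[(2)]
For every clique $T'$ of $\Lambda$ there is a clique $T\subset Z$ such that $|T'|\le|T|$ and $W_T$ has a reflection subgroup of Coxeter type $\Lambda_{T'}$.
In particular, $d(\Lambda)\le d(\Gamma_Z)$.
\end{itemize}
\end{prop}

Here is the plan of the proof.
We let $U$ be the reflection subgroup generated by the conjugates of $W_Z$ under a sufficiently deep finite index subgroup of $W$.
Its cliques come from $W_Z$, but its generating set $\Sigma$ may be infinite.
We then divide $\Sigma$ by a group of symmetries, chosen so that no new type of clique appears, and the quotient is $\Lambda$.
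The map $\theta$ reads a word in $S$ as a path in the Cayley graph of $W$ and records only the crossings of walls of $U$.

We start with two lemmas on the complex $C$.
The first one is the canonical retraction of \cite{HW1,She}.

\begin{lem}\label{lem:imitator}
Let $Y$ be a convex subcomplex of $C$, and let $G$ be a subgroup of $W_0$ acting cocompactly on $Y$.
There exist a finite index subgroup $G^*$ of $W_0$ and a homomorphism $\rho:G^*\to G$ with the following property.
If $r,r'\in R(Y)$ and $g,g'\in G^*$ are such that $g\cdot r$ crosses $g'\cdot r'$, then $\rho(g)\cdot r$ crosses $\rho(g')\cdot r'$.
\end{lem}

\begin{proof}
For each colour $c$ we define an involution $\sigma_c$ of the vertex set $Y^0$.
If some edge of $Y$ at $y$ has colour $c$, then this edge is unique, and $\sigma_c(y)$ is its other endpoint.
Otherwise $\sigma_c(y)=y$.
These involutions commute with the action of $G$.

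Suppose that some wall of colour $c$ crosses some wall of colour $c'$.
By Lemma \ref{lem:special}\,(2), any two edges of $Y$ with colours $c,c'$ and a common vertex span a square of $Y$.
So each $y\in Y^0$ is in one of three situations.
Either $y$ is a corner of a square with colours $c,c'$, or $y$ is an endpoint of an edge of one of the two colours and the other involution fixes both endpoints, or both involutions fix $y$.
In all cases $\sigma_c\sigma_{c'}(y)=\sigma_{c'}\sigma_c(y)$.

Given vertices $x,x'$ of $C$, choose an edge path from $x$ to $x'$, with successive colours $c_1,\dots,c_k$, and set $\sigma_{x,x'}=\sigma_{c_k}\circ\cdots\circ\sigma_{c_1}$.
By the above, and since $C$ is simply connected, this does not depend on the path.
Moreover, $\sigma_{gx,gx'}=\sigma_{x,x'}$ for $g\in W_0$.
Fix $y_0\in Y^0$ and define $f:C^0\to Y^0$ by $f(x)=\sigma_{y_0,x}(y_0)$.
Following a path in $Y$, we see that $f$ is the identity on $Y^0$.

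The permutations $\tau_g=\sigma_{y_0,gy_0}$, for $g\in W_0$, satisfy $\tau_{gh}=\tau_h\circ\tau_g$.
So they define a right action of $W_0$ on the finite set $G\backslash Y^0$.
Let $G^*$ be the stabilizer of the class of $y_0$.
For $g\in G^*$ there is a unique $\rho(g)\in G$ such that $f(gy_0)=\rho(g)y_0$.
For every vertex $x$ we have
\[
f(gx)=\sigma_{gy_0,gx}\big(f(gy_0)\big)=\sigma_{y_0,x}\big(\rho(g)y_0\big)=\rho(g)f(x)\,.
\]
In particular, $\rho$ is a homomorphism.

Let $e,e'$ be opposite edges of a square of $C$, and suppose that $f(e)$ is an edge.
By the three situations described above, $f(e')$ is either equal to $f(e)$ or opposite to it in a square.
In both cases it is an edge dual to the same wall as $f(e)$.
Now let $r\in R(Y)$, let $e$ be an edge of $Y$ dual to $r$, and let $g\in G^*$.
Since $f(ge)=\rho(g)e$, it follows that $f$ sends every edge dual to $g\cdot r$ to an edge dual to $\rho(g)\cdot r$.
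Therefore, if $g\cdot r$ crosses $g'\cdot r'$, then $\rho(g)\cdot r$ and $\rho(g')\cdot r'$ are in contact.
They cross by Lemma \ref{lem:special}\,(2).
\end{proof}

The second lemma says that a sufficiently fine quotient creates no new type of clique.
It is similar in spirit to the conformal covers of Hodkinson--Otto \cite{HO}.

\begin{lem}\label{lem:conformal}
Let $Y$ and $G$ be as in Lemma \ref{lem:imitator}.
There is a finite index subgroup $G'$ of $G$ with the following property.
Let $r_1,\dots,r_k\in R(Y)$ be such that $r_i$ crosses some wall of $G'\cdot r_j$ whenever $i\neq j$.
Then there are $g_1,\dots,g_k\in G$ such that $g_1\cdot r_1,\dots,g_k\cdot r_k$ pairwise cross.
\end{lem}

\begin{proof}
Walls as in the statement have distinct colours, so $k$ is bounded.
Also, the property is inherited by the subgroups of $G'$.
Hence it suffices to find $G'$ for each fixed $k$.
We do this by induction on $k$, for all pairs $(Y,G)$ simultaneously.
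The case $k\le1$ is trivial.

Let $t_1,\dots,t_q$ represent the $G$-orbits in $R(Y)$.
Let $Y_p$ be the intersection of $Y$ with the carrier of $t_p$, and let $G_p$ be the stabilizer of $t_p$ in $G$.
Then $Y_p$ is convex, and $R(Y_p)$ contains every wall of $R(Y)$ that crosses $t_p$.
The vertices of $Y_p$ are the endpoints of the edges of $Y$ dual to $t_p$.
Two such edges in the same $G$-orbit are in the same $G_p$-orbit, so $G_p$ acts cocompactly on $Y_p$.
Let $G_p'\le G_p$ be given by the inductive hypothesis for $(Y_p,G_p)$ and $k-1$.
Let $\rho_p:G_p^*\to G_p'$ be given by Lemma \ref{lem:imitator} for $(Y_p,G_p')$.
We take for $G'$ a finite index normal subgroup of $G$ contained in all the $G_p^*$.

Let $r_1,\dots,r_k$ be as in the statement.
The hypothesis and the conclusion are unchanged if we translate all the $r_i$ by one element of $G$, or one of them by an element of $G'$.
So we can assume that $r_k=t_p$ and that $r_1,\dots,r_{k-1}$ cross $t_p$.
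Then $r_1,\dots,r_{k-1}\in R(Y_p)$.
For distinct $i,j<k$, the wall $r_i$ crosses $g\cdot r_j$ for some $g\in G'$.
Hence it crosses $\rho_p(g)\cdot r_j$, which belongs to $G_p'\cdot r_j$.
By the choice of $G_p'$, there are $g_1,\dots,g_{k-1}\in G_p$ such that $g_1\cdot r_1,\dots,g_{k-1}\cdot r_{k-1}$ pairwise cross.
These walls still cross $r_k$, because $G_p$ fixes $r_k$.
We conclude by taking $g_k=1$.
\end{proof}

We now fix $Z\subset S$ and define $U$.
By Lemma \ref{lem:cocompact}, we can apply Lemma \ref{lem:imitator} to $C_Z$ and $W_0\cap W_Z$.
This gives a homomorphism $\rho:G^*\to W_0\cap W_Z$.
Choose a finite index normal subgroup $N$ of $W$ contained in $G^*$, and let $U$ be the subgroup generated by $N\cdot R_Z$.
The group $NW_Z$ contains $U$ and preserves $N\cdot R_Z$.
So Proposition \ref{prop:dyer}\,(2) gives
\[
R_U=N\cdot R_Z\,.
\]
We keep the notation $\Omega$, $\Sigma$, $N_\Omega$ of Subsection \ref{sub:reflection}.
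Note that $Z\subset\Sigma$.
Note also that $U\rtimes N_\Omega$ has finite index in $W$, because $N$ normalizes $U$.

\begin{lem}\label{lem:cliquesU}
Suppose that $r_1,\dots,r_k\in\Sigma$ pairwise cross.
Then they generate a finite group.
Moreover, there is a clique $T\subset Z$ such that $k\le|T|$ and $W_T$ has a reflection subgroup of the same Coxeter type as $\langle r_1,\dots,r_k\rangle$.
\end{lem}

\begin{proof}
The group $\langle r_1,\dots,r_k\rangle$ is finite by Lemma \ref{lem:helly}.
By Proposition \ref{prop:dyer}\,(1), the matrix $(\langle\beta_{r_i},\beta_{r_j}\rangle)$ is the Gram matrix of the simple roots of this finite Coxeter group.
So it is positive definite.

Write $\beta_{r_i}=g_i\delta_i$, where $g_i\in N$ and $\delta_i$ is a root of $W_Z$, and set $\gamma_i=\rho(g_i)\delta_i$.
The $\gamma_i$ are roots of $W_Z$, and their walls pairwise cross by Lemma \ref{lem:imitator}.
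By Lemma \ref{lem:special}\,(2), they have the same Gram matrix as the $\beta_{r_i}$.
By Lemma \ref{lem:helly} applied to $\Gamma_Z$, after translating by an element of $W_Z$ we can assume that they are roots of $W_T$ for some clique $T\subset Z$.
They are linearly independent, so $k\le|T|$, and their reflections generate a subgroup of the required type.
\end{proof}

Set $G=N_\Omega\cap W_0$.

\begin{lem}\label{lem:quotient}
There is a finite index subgroup $G'$ of $G$ with the following properties.
\begin{itemize}
\item[(1)]
The set $G'\backslash\Sigma$ is finite, and $UG'$ has finite index in $W$.
\item[(2)]
Let $r_1,\dots,r_k\in\Sigma$ be such that $r_i$ crosses some wall of $G'\cdot r_j$ whenever $i\neq j$.
Then there are $g_1,\dots,g_k\in G$ such that $g_1\cdot r_1,\dots,g_k\cdot r_k$ pairwise cross.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y_0$ be the convex subcomplex of $C$ spanned by the vertices that are separated from $1$ by no wall of $R_U$.
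Then $Y_0\cap W=\Omega$.
Let $g\in U\rtimes N_\Omega$.
Since $g$ permutes $R_U$, the subcomplex $gY_0$ is also obtained by choosing one side of each wall of $R_U$.
So it is equal to $Y_0$ or disjoint from it, and it is equal to $Y_0$ exactly when $g\in N_\Omega$.
As $U\rtimes N_\Omega$ acts cocompactly on $C$, it follows that $N_\Omega$ acts cocompactly on $Y_0$.

Let $Y$ be the union of the cubes that meet $Y_0$.
It is convex, $G$ acts cocompactly on it, and $\Sigma\subset R(Y)$.
Let $G'$ be given by Lemma \ref{lem:conformal} for $(Y,G)$.
Then (2) holds, and (1) follows because $G'\backslash R(Y)$ is finite and $G'$ has finite index in $N_\Omega$.
\end{proof}

We can now define $\Lambda$.
Its vertex set is $G'\backslash\Sigma$, and we write $[r]$ for the class of $r\in\Sigma$.
Whenever $r,r'\in\Sigma$ cross, we join $[r]$ and $[r']$ by an edge labelled with the order of $rr'$.
There are no loops, by Lemma \ref{lem:special}\,(1).
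Recall that $g\beta_r=\beta_{g\cdot r}$ for $g\in G$ and $r\in\Sigma$.
So Lemma \ref{lem:special}\,(2) and Proposition \ref{prop:dyer}\,(1) give the following.
\begin{equation}\label{eq:labels}
\parbox{0.82\textwidth}{If $r,r'\in\Sigma$ cross, and $g,g'\in G$ are such that $g\cdot r$ and $g'\cdot r'$ cross, then the products $rr'$ and $(g\cdot r)(g'\cdot r')$ have the same order.}
\end{equation}
In particular, the labels of $\Lambda$ are well defined.

\begin{lem}\label{lem:Lambda}
The map $s\mapsto[s]$ embeds $\Gamma_Z$ as a full subgraph of $\Lambda$.
The graph $\Lambda$ is of FC type and satisfies Part (2) of Proposition \ref{prop:key}.
\end{lem}

\begin{proof}
Any two elements $s,t$ of $Z$ are in contact at the vertex $1$.
So, by Lemma \ref{lem:special}, we have $[s]\neq[t]$ if $s\neq t$, and $[s],[t]$ are joined in $\Lambda$ if and only if $s$ and $t$ cross.
In that case the label is $m_{s,t}$.

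Let $\{[r_1],\dots,[r_k]\}$ be a clique of $\Lambda$.
Lemma \ref{lem:quotient}\,(2) gives pairwise crossing walls $g_i\cdot r_i\in\Sigma$ with $g_i\in G$.
By \eqref{eq:labels}, the orders of their products are the labels of the clique.
It remains to apply Lemma \ref{lem:cliquesU}.
\end{proof}

In order to construct $\theta$, we let $A$ act on the set $A_\Lambda\times\Omega$.
For $b\in A_\Lambda$, $\omega\in\Omega$ and $s\in S$, set
\[
(b,\omega)*s=\begin{cases}
(b,\omega s)&\text{if }\omega s\omega^{-1}\notin U\,,\\
(b\,[r],\omega)&\text{if }r=\omega s\omega^{-1}\in\Sigma\,.
\end{cases}
\]
Each map $*s$ is a bijection.
The same formula, with $U$ in place of $A_\Lambda$ and $r$ in place of $[r]$, describes right multiplication by $s$ on $W$ in the coordinates $w=u\omega$ of Proposition \ref{prop:dyer}\,(3).

\begin{lem}\label{lem:action}
The maps $*s$, for $s\in S$, define a right action of $A$ on $A_\Lambda\times\Omega$.
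\end{lem}

\begin{proof}
Let $s,t\in S$ be distinct with $m=m_{s,t}\neq\infty$, and let $(b,\omega)\in A_\Lambda\times\Omega$.
The words $\Pi(s,t:m)$ and $\Pi(t,s:m)$ label two paths of the Cayley graph that start at $\omega$ and have the same endpoint.
Hence they produce the same second coordinate.
These paths cross the $m$ walls of the dihedral group $\omega W_{\{s,t\}}\omega^{-1}$, once each and in opposite orders.
Let $r_1,\dots,r_k$ be those of these walls that belong to $U$, in the order in which the first path meets them.

After the $j$-th of these crossings, the $U$-coordinate of the first path is $u_j=r_j\cdots r_1$.
So the first word multiplies $b$ on the right by $[l_1]\cdots[l_k]$, where
\[
l_j=u_{j-1}^{-1}\,r_j\,u_{j-1}\in\Sigma\,,\qquad u_0=1\,.
\]
The same description holds for the second word, with the order of the $r_j$ reversed.
If $k\le1$, the two results are equal.

Suppose that $k\ge2$.
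Then $r_1,\dots,r_k$ are all the reflections of the subgroup they generate.
This subgroup is therefore dihedral of order $2k$, and $r_1,\dots,r_k$ is the list of its mirrors in cyclic order.
So $r_1r_k$ has order $k$, and $r_{j-1}r_jr_{j-1}=r_{j-2}$ for $2\le j\le k$, where $r_0=r_k$.
This gives $l_1=r_1$, $l_2=r_k$, and $l_j=l_{j-2}$ for $j\ge3$.
Hence the first word multiplies $b$ by $\Pi([r_1],[r_k]:k)$.
By symmetry, the second one multiplies $b$ by $\Pi([r_k],[r_1]:k)$.
These elements of $A_\Lambda$ are equal, since $[r_1]$ and $[r_k]$ are joined by an edge labelled $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $A'$ be the preimage of $UG'$ in $A$.
It has finite index by Lemma \ref{lem:quotient}\,(1), and it contains $A_Z$ and $P$.
The action of Lemma \ref{lem:action} commutes with left multiplication by $A_\Lambda$ on the first coordinate.
It also commutes with left multiplication by $G'$ on the second one, because $G'$ preserves $\Omega$, normalizes $U$, and satisfies $[g\cdot r]=[r]$ for $g\in G'$ and $r\in\Sigma$.

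Let $a\in A'$, and write $\bar a=ug$ with $u\in U$ and $g\in G'\subset\Omega$.
We define $\theta(a)$ by $(1,1)*a=(\theta(a),g)$.
If $a'\in A'$ and $\bar a'=u'g'$, then
\[
(1,1)*(aa')=(\theta(a),g)*a'=(\theta(a)\theta(a'),gg')\,.
\]
So $\theta$ is a homomorphism.
For $s\in Z$ we have $(1,1)*s=([s],1)$, hence $\theta$ restricts to the inclusion on $A_Z$.
By Proposition \ref{prop:dyer}\,(1), the map $r\mapsto[r]$ extends to a homomorphism $U\to W_\Lambda$, and the image of $\theta(a)$ in $W_\Lambda$ is the image of $u$.
If $a\in P$, then $u=1$, so $\theta(a)\in P_\Lambda$.
The remaining assertions are contained in Lemma \ref{lem:Lambda}.
\end{proof}

Two more ingredients are needed.
The first allows us to pass to finite index subgroups in the vertex groups of \eqref{eq:amalgam}.

\begin{lem}\label{lem:profinite}
Let $T\subset S$, and let $H$ be a finite index subgroup of $A_T$.
Then $A$ has a finite index normal subgroup whose intersection with $A_T$ is contained in $H$.
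\end{lem}

\begin{proof}
We argue by induction on the pair $(d(\Gamma),|S|)$, ordered lexicographically.
The case $T=S$ is clear.
Otherwise, choose $s\in S\setminus T$ and consider the splitting \eqref{eq:amalgam}.
We have $T\subset S_1$.
By induction, $A_{S_1}$ has a finite index normal subgroup $H_1$ with $H_1\cap A_T\subset H$.

Let $\theta:A'\to A_\Lambda$ be given by Proposition \ref{prop:key} for $Z$.
Since $d(\Lambda)\le d(\Gamma_Z)<d(\Gamma)$, the inductive hypothesis gives a finite index subgroup of $A_\Lambda$ that meets $A_Z$ inside $H_1$.
Let $M$ be the normal core in $A$ of its preimage under $\theta$.
Then $M$ has finite index in $A$, and $M\cap A_Z\subset H_1$.

The subgroups $M_1=M\cap H_1$ and $M_2=M\cap A_{S_2}$ are normal and of finite index in $A_{S_1}$ and $A_{S_2}$, respectively.
Both meet $A_Z$ in $M\cap A_Z$.
So $A$ maps onto the amalgamated product of the finite groups $A_{S_1}/M_1$ and $A_{S_2}/M_2$ over $A_Z/(M\cap A_Z)$.
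This amalgam has a free normal subgroup of finite index \cite[II.2.6]{Ser}.
Its preimage in $A$ meets $A_{S_1}$ in $M_1$, hence it meets $A_T$ inside $H$.
\end{proof}

From now on, $\PP$ stands for any one of the following four properties of an Artin group $A$ with pure subgroup $P$.
\begin{itemize}
\item[(a)] $A$ is virtually poly-free.
\item[(b)] $A$ is virtually normally poly-free.
\item[(c)] $P$ is poly-free.
\item[(d)] $P$ is normally poly-free.
\end{itemize}
Each of them passes to standard parabolic subgroups and to finite direct products.
For a group of spherical type, (d) implies the other three.

The second ingredient concerns the groups of spherical type.
We use the theorem of Crisp \cite{Cri} that the Artin groups of types $\tH_3$ and $\tH_4$ embed in those of types $\tD_6$ and $\tE_8$, respectively.
These embeddings send each standard generator to a product of two commuting standard generators.
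So they induce homomorphisms of Coxeter groups, and they send pure subgroups into pure subgroups.
Part (1) of the next lemma is a consequence of known results.

\begin{lem}\label{lem:spherical}
\begin{itemize}
\item[(1)]
The pure Artin groups of types $\tA_n$, $\tB_n$, $\tD_n$, $\tF_4$, $\tH_3$ and $\tI_2(m)$ are normally poly-free.
\item[(2)]
Suppose that $A_T$ is of spherical type and has $\PP$.
Then the Artin group associated with any reflection subgroup of $W_T$ has $\PP$.
\end{itemize}
\end{lem}

\begin{proof}
A pure Artin group of spherical type is the fundamental group of the complement of the complexified reflection arrangement.
We use the fibrations of Brieskorn \cite[Proposition 2 and its proof]{Bri}.
In types $\tA_n$, $\tB_n$ and $\tI_2(m)$, the complement is an iterated bundle whose fibres are copies of $\C$ with finitely many punctures.
In types $\tD_n$ and $\tF_4$ (where $n=4$), it is a locally trivial bundle with smooth affine curves as fibres over
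\[
\{z\in\C^{n-1}\mid z_i\neq0\text{ and }z_i\neq z_j\text{ for }i\neq j\}\,,
\]
which is itself such an iterated bundle.
All the bases are aspherical and all the fibres have free fundamental groups.
So the kernels of the successive projections form a normal series with free factors.
Type $\tH_3$ follows from type $\tD_6$ by Crisp's theorem.
This proves (1).

To prove (2), we can assume that the reflection subgroup is irreducible, and by (1) that its type is $\tE_k$ or $\tH_4$.
It lies in one irreducible component of $W_T$.
The irreducible reflection subgroups of groups of type $\tA$, $\tB$ or $\tD$ are again of type $\tA$, $\tB$ or $\tD$.
So, comparing ranks, a subgroup of type $\tE_k$ lies in a component of type $\tE_n$ with $n\ge k$.
A subgroup of type $\tH_4$ lies in a non-crystallographic component of rank at least $4$, which must be of type $\tH_4$.
In both cases its Artin group is isomorphic to a standard parabolic subgroup of $A_T$.
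\end{proof}

We are ready to prove the main result.

\begin{thm}\label{thm:main}
Let $\PP$ be one of the properties (a)--(d).
An Artin group of FC type has $\PP$ if and only if all its standard parabolic subgroups of spherical type have $\PP$.
\end{thm}

\begin{proof}
The condition is clearly necessary.
Assume that it holds for $A=A_\Gamma$.
We argue by induction on $(d(\Gamma),|S|)$, ordered lexicographically.
If $\Gamma$ is complete, then $A$ is of spherical type and we are done.
Otherwise, take a splitting \eqref{eq:amalgam} with $S_1,S_2\neq S$.
By induction, $A_{S_1}$ and $A_{S_2}$ have $\PP$.

Let $\theta:A'\to A_\Lambda$ be given by Proposition \ref{prop:key} for $Z$.
By Part (2) of that proposition and Lemma \ref{lem:spherical}\,(2), the standard parabolic subgroups of $A_\Lambda$ of spherical type have $\PP$.
Since $\Lambda$ is of FC type and $d(\Lambda)<d(\Gamma)$, the group $A_\Lambda$ has $\PP$ by induction.

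Let $A''$ be the normal core of $A'$ in $A$.
It has finite index and contains $P$.
Choose representatives $a_1,\dots,a_n$ of the cosets of $A''$ in $A$, with $a_1=1$, and define
\[
\Theta:A''\to(A_\Lambda)^n\,,\qquad
\Theta(a)=\big(\theta(a_1^{-1}aa_1),\dots,\theta(a_n^{-1}aa_n)\big)\,.
\]
The kernel $K$ of $\Theta$ is the intersection of all the conjugates of $A''\cap\Ker(\theta)$ in $A$, so it is normal in $A$.
Since $\theta$ is injective on $A_Z$, the group $K$ meets $A_Z$ trivially.
Hence it meets every conjugate of $A_Z$ trivially.

We now choose a normal subgroup $H$ of $A$, contained in $A''$, such that
\[
H\cap A_{S_1}\,,\qquad H\cap A_{S_2}\,,\qquad\theta(H)
\]
are poly-free in Cases (a) and (c), and normally poly-free in Cases (b) and (d).
In Cases (c) and (d) we take $H=P$, which is possible because $\theta(P)\subset P_\Lambda$.
In Cases (a) and (b) we can take $H$ of finite index.
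Indeed, each of the three conditions holds on some finite index subgroup of $A$, the first two by Lemma \ref{lem:profinite}, and they pass to subgroups.

Let $H$ act on the Bass--Serre tree of \eqref{eq:amalgam}.
Since $H$ is normal in $A$, each vertex stabilizer is isomorphic to $H\cap A_{S_1}$ or to $H\cap A_{S_2}$, and $\Theta$ embeds $H/(H\cap K)$ in $\theta(H)^n$.
The normal subgroup $H\cap K$ meets the edge stabilizers trivially.
By Lemma \ref{lem:tree}, $H$ is poly-free in Cases (a) and (c), and normally poly-free in Cases (b) and (d).
So $A$ has $\PP$.
\end{proof}

\section{The remaining spherical types}\label{sec:appl}

Lemma \ref{lem:spherical}\,(1) covers all the irreducible spherical types except $\tE_6$, $\tE_7$, $\tE_8$ and $\tH_4$.
This gives the following unconditional statement.

\begin{cor}\label{cor:uncond}
Let $A$ be an Artin group of FC type with no standard parabolic subgroup of type $\tE_6$ or $\tH_4$.
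Then $A$ is virtually normally poly-free, and its pure subgroup is normally poly-free.
\end{cor}

\begin{proof}
The diagrams $\tE_7$ and $\tE_8$ contain $\tE_6$.
So every standard parabolic subgroup of spherical type is a direct product of groups covered by Lemma \ref{lem:spherical}\,(1).
Apply Theorem \ref{thm:main} to Properties (b) and (d).
\end{proof}

For instance, the corollary applies to every graph $\Gamma$ without triangles, with arbitrary labels.
More generally, it applies to every graph of FC type with $d(\Gamma)\le3$, and to every graph of FC type with $d(\Gamma)\le5$ and no label $5$.
The groups that it does not cover all depend on a single one.

\begin{cor}\label{cor:E8}
All Artin groups of FC type are virtually poly-free if and only if the Artin group of type $\tE_8$ is virtually poly-free.
The same holds for virtual normal poly-freeness.
\end{cor}

\begin{proof}
The Artin group of type $\tE_8$ is of FC type.
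It contains those of types $\tE_6$ and $\tE_7$ as standard parabolic subgroups, and that of type $\tH_4$ by Crisp's theorem.
So, if it has Property (a) or (b), then every Artin group of spherical type has the same property, by Lemma \ref{lem:spherical}\,(1).
We conclude by Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
Unlike in the even case \cite{BMP}, the group $A$ of Corollary \ref{cor:uncond} need not be poly-free itself.
The braid group on five strands has a non-trivial perfect commutator subgroup \cite{GL}, whereas every non-trivial subgroup of a poly-free group maps onto $\Z$.
On the other hand, we do not know whether the exclusion of $\tE_6$ and $\tH_4$ is necessary.
By Corollary \ref{cor:E8}, Bestvina's question for the family of FC type is equivalent to the case of $\tE_8$, which we leave open.
\end{rem}

\end{document}
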